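\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\FF{{\mathcal F}}
\newcommand\UU{{\mathcal U}}
\newcommand\UUseg{{\mathcal U_{\mathrm{seg}}}}
\newcommand\eps{{\varepsilon}}
\newcommand\R{{\mathbb R}}
\newcommand\uu{{\mathbf u}}
\newcommand\vv{{\mathbf v}}
\newcommand\ww{{\mathbf w}}
\newcommand\ff{{\mathbf f}}
\newcommand\ee{{\mathbf e}}
\newcommand\de{\partial_t}

\title{Segregated solutions to parabolic reaction-diffusion\\ systems: a short proof by direct comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Audrito, Serra and Tilli which constructs segregated solutions to strongly competing parabolic systems as limits of minimizers of exponentially weighted functionals. The functionals are never differentiated. The uniform estimates come from stopping a minimizer at a given time, and all the limiting differential inequalities come from a single comparison with an exponentially small perturbation. We also make explicit a regularity assumption on the reaction terms which is tacit in the original proof, and show that it cannot be dropped.
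\end{abstract}

\section{Introduction}\label{intro}

Consider $k\ge2$ densities which diffuse and compete in a smooth bounded domain $\Omega\subset\R^N$ according to
\begin{equation}\label{parsys}
\de v_i-\Delta v_i=f_i(v_i)-\beta\,v_i\sum_{j\ne i}a_{ij}v_j^2
\quad\text{in }Q:=\Omega\times(0,\infty),\qquad i=1,\dots,k,
\end{equation}
where $a_{ij}=a_{ji}>0$ for $i\neq j$. When $\beta\to+\infty$ one expects a limit $\ww=(w_1,\dots,w_k)$ which is \emph{segregated}, meaning that $w_iw_j=0$ a.e.\ for $i\ne j$, and which satisfies
\begin{equation}\label{ineq}
\begin{cases}
(\de-\Delta)w_i\le f_i(w_i),\\[1mm]
(\de-\Delta)\Big(w_i-\sum\limits_{j\ne i}w_j\Big)\ge f_i(w_i)-\sum\limits_{j\ne i}f_j(w_j),
\end{cases}
\qquad i=1,\dots,k.
\end{equation}

The stationary form of \eqref{ineq} goes back to Conti, Terracini and Verzini \cite{CTV}. The passage from \eqref{parsys} to \eqref{ineq} is due to Dancer, Wang and Zhang \cite{DWZ}, and relies on monotonicity formulas and blow-up analysis. Audrito, Serra and Tilli \cite{AST} found a variational construction of solutions to \eqref{ineq}, in the line of \cite{Ilm,DG,ST}. With $F_i'=f_i$, they minimize
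\begin{equation}\label{func}
\FF_{\eps,\beta}(\vv):=\int_Q\frac{e^{-t/\eps}}{\eps}
\Big\{\eps|\de\vv|^2+|\nabla\vv|^2-2\sum_iF_i(v_i)+\frac\beta2\sum_{i\ne j}a_{ij}v_i^2v_j^2\Big\}\,dxdt
\end{equation}
and prove that, as first $\beta\to+\infty$ and then $\eps\to0$, the minimizers converge along subsequences to a segregated solution of \eqref{ineq}. Lai and Velichkov \cite{LV} have recently built on this theorem to study uniqueness and long-time behaviour. A related scheme is used in \cite{LSSW} for the heat flow of maps into CAT(0) spaces.

Our purpose is to give a simpler proof of the theorem of \cite{AST}. The original proof has two substantial parts. The first, which gives estimates uniform in $\eps$, computes the inner variation of a rescaled functional under diffeomorphisms of the time axis; this method comes from \cite{ST} and is also the one followed in \cite{PV,GQ}. The second derives an elliptic version of \eqref{ineq} for fixed $\eps$, half of it from the Euler--Lagrange equations at finite $\beta$ and half from a one-sided variation, and then lets $\eps\to0$. We replace each part by one comparison.

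For the estimates, we compare a minimizer $\vv$ with the stopped function $\vv(x,\min\{s,t\})$, where $s$ is the time variable and $t$ is fixed. This shows at once that the weighted energy remaining after time $t$ decreases at a rate of at least $\int_\Omega|\de\vv|^2dx$.

For the inequalities, we perturb a segregated minimizer by the amount $e^{(t-T)/\eps}\eta$, where the test function $\eta$ is supported in $\{t<T\}$. The exponential factor cancels the weight in \eqref{func}. It also tends to zero with $\eps$, so that the limit $\eps\to0$ itself linearizes the functional. In this way all the $2k$ inequalities \eqref{ineq} follow from one computation, with no Euler--Lagrange equation and no intermediate system.

Several ingredients are borrowed. The truncation and penalization arguments are standard and are essentially those of \cite{AST}, where the remaining energy also appears. The stopping argument is a direct form of the dynamic programming approach of Rossi, Savar\'e, Segatti and Stefanelli \cite{RSSS}: it expresses the fact that the value function lies below the energy. Estimates are derived from the value function also in \cite[Proposition 3.21]{CKR}. Here neither the value function nor the dynamic programming principle has to be introduced. The segregated competitors are those of \cite[Section 5]{CTV}, which we write in a single formula. Finally, perturbations of size $\delta e^{t/\eps}$, with $\delta\to0$ at fixed $\eps$, are customary (see \cite{BDM,AST}); our shortcut is to tie $\delta$ to $\eps$. No result of these papers is used in the proofs.

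Section \ref{setting} contains the assumptions and the statements. Minimizers are constructed in Section \ref{existence} and estimated in Section \ref{estimates}, and the two limits are taken in Section \ref{double}. Section \ref{comments}, which is not needed for the proof, discusses the hypotheses on the reaction terms.

\section{Functional setting and main results}\label{setting}

Throughout, $\eps\in(0,1)$ and each $F_i:\R\to\R$ satisfies
\begin{equation}\label{H1}
F_i\text{ is continuous, nondecreasing on }(-\infty,0)\text{ and nonincreasing on }(1,\infty).
\end{equation}
Only to obtain \eqref{ineq} do we require, in addition, that
\begin{equation}\label{H2}
F_i|_{[0,1]}\text{ has a continuous derivative }f_i,\qquad f_i(0)=0,\qquad f_i(1)\le0 .
\end{equation}
The last condition follows from \eqref{H1} if $F_i$ is differentiable at $1$.

\begin{remark}\label{tacit}
The hypotheses printed in \cite[(2.1)]{AST} are \eqref{H1}, differentiability on $[0,1)$, and $F_i'(0)=0$. The proof given there, however, writes the Euler--Lagrange equations for minimizers that may take the value $1$, and passes to the limit in $f_i(v_i)$ along a.e.\ convergent sequences. It thus makes tacit use of \eqref{H2}. Under the printed hypotheses alone the limit need not satisfy \eqref{ineq}, as we show in Section \ref{comments}.
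\end{remark}

By \eqref{H1} each $F_i$ is bounded above. Subtracting a constant from $F_i$ changes neither $f_i$ nor the minimizers, so we assume that $F_i\le0$. Every term in \eqref{func} is then nonnegative. We set
\[
F(\vv):=\sum_iF_i(v_i),\qquad P(\vv):=\frac12\sum_{i\ne j}a_{ij}v_i^2v_j^2,\qquad
d\mu_\eps:=\frac{e^{-t/\eps}}\eps\,dxdt,\qquad \FF_\eps:=\FF_{\eps,0}.
\]
The functionals are defined, with values in $[0,+\infty]$, on
\[
\UU:=\bigcap_{T>0}H^1(\Omega_T)^k,\qquad\Omega_T:=\Omega\times(0,T).
\]
Boundedness and weak or strong convergence in $\UU$ mean the same property in every $H^1(\Omega_T)^k$. Inequalities and truncations of vectors are understood componentwise.

Fix a segregated datum $\vv_0\in H^1(\Omega)^k$ with $0\le\vv_0\le1$. We write $\UU_0$ for either of the two closed convex sets
\[
\UU_{\vv_0}:=\{\vv\in\UU:\vv(\cdot,0)=\vv_0\},\qquad
\{\vv\in\UU_{\vv_0}:\vv(\cdot,t)=\vv_0\text{ on }\partial\Omega\text{ for a.e. }t>0\},
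\]
and $\UUseg$ for the set of segregated elements of $\UU_0$. On $\UUseg$ we have $\FF_{\eps,\beta}=\FF_\eps$. Regarded as a time-independent function, $\vv_0$ belongs to $\UUseg$, and
\begin{equation}\label{C0}
\FF_{\eps,\beta}(\vv_0)=C_0:=\int_\Omega\big\{|\nabla\vv_0|^2-2F(\vv_0)\big\}\,dx .
\end{equation}

To treat the inequalities \eqref{ineq} together, let $\ee_1,\dots,\ee_k$ be the canonical basis of $\R^k$ and put
\[
\Lambda:=\Big\{-\ee_i,\ \ \ee_i-\sum_{j\ne i}\ee_j\ :\ i=1,\dots,k\Big\},\qquad
\ff(\vv):=(f_1(v_1),\dots,f_k(v_k)).
\]
The class $\mathcal S$ of segregated weak solutions to \eqref{ineq} consists of those $\ww\in\UUseg$ for which
\begin{equation}\label{weak}
\int_Q\big\{\eta\,\de(\sigma\cdot\ww)+\nabla(\sigma\cdot\ww)\cdot\nabla\eta-\eta\,\sigma\cdot\ff(\ww)\big\}\,dxdt\ge0
\end{equation}
for every $\sigma\in\Lambda$ and every nonnegative $\eta\in C_c^\infty(Q)$.

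The first two statements provide the minimizers and their estimates.

\begin{thm}\label{thmex}
For every $\beta>0$, the minimum of $\FF_{\eps,\beta}$ on $\UU_0$ is attained, and all minimizers take values in $[0,1]^k$.
\end{thm}

\begin{thm}\label{thmest}
Let $\vv$ minimize $\FF_{\eps,\beta}$ on $\UU_0$. Then, for all $\tau\ge0$ and $T>0$,
\begin{equation}\label{est}
\int_Q|\de\vv|^2\,dxdt\le C_0,\qquad
\int_\tau^{\tau+T}\!\!\int_\Omega\big\{|\nabla\vv|^2+\beta P(\vv)\big\}\,dxdt\le C_0(T+\eps).
\end{equation}
\end{thm}

The third is the main result, \cite[Theorem 2.3]{AST}, with explicit constants.

\begin{thm}\label{main}
For $\eps\in(0,1)$ and $\beta>0$, let $\vv_{\eps,\beta}$ be any minimizer of $\FF_{\eps,\beta}$ on $\UU_0$.
\begin{itemize}
\item[(i)] For fixed $\eps$, every sequence $\beta_n\to+\infty$ has a subsequence along which $\vv_{\eps,\beta_n}$ converges strongly in $\UU$ and a.e.\ in $Q$. Each such limit $\vv_\eps$ lies in $\UUseg$, minimizes $\FF_\eps$ on $\UUseg$, and satisfies, for all $\tau\ge0$ and $T\ge\eps$,
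\begin{equation}\label{esteps}
0\le\vv_\eps\le1,\qquad\int_Q|\de\vv_\eps|^2\,dxdt\le C_0,\qquad
\int_\tau^{\tau+T}\!\!\int_\Omega|\nabla\vv_\eps|^2\,dxdt\le2C_0T .
\end{equation}
\item[(ii)] For any choice of the limits $\vv_\eps$, every sequence $\eps_n\to0$ has a subsequence along which $\vv_{\eps_n}$ converges, weakly in $\UU$ and a.e.\ in $Q$, to some $\ww\in\UUseg$ with $0\le\ww\le1$.
\item[(iii)] Under \eqref{H2}, each such $\ww$ belongs to $\mathcal S$.
\end{itemize}
\end{thm}

We shall use two standard facts about Sobolev functions. Here and below, $D$ is any first-order partial derivative in space or time, and $\Pi(s):=\min\{1,s^+\}$.
\begin{itemize}
\item[(A)] If $z\in H^1$, then $Dz^+=\chi_{\{z>0\}}Dz$, $D\Pi(z)=\chi_{\{0<z<1\}}Dz$, and $Dz=0$ a.e.\ on $\{z=0\}$. These truncations commute with traces.
\item[(B)] A sequence in $\UU_0$ which is bounded in $\UU$ has a subsequence converging weakly in $\UU$ and a.e.\ to an element of $\UU_0$ (Rellich's theorem and a diagonal argument). Each $\FF_{\eps,\beta}$, $\beta\ge0$, is lower semicontinuous for this convergence (convexity for the terms with derivatives, Fatou's lemma for the others).
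\end{itemize}

\section{Existence of minimizers}\label{existence}

\begin{proof}[Proof of Theorem \ref{thmex}]
If $\vv\in\UU_0$, then $\Pi(\vv)\in\UU_0$ and $P(\Pi(\vv))\le P(\vv)$. Moreover $F(\Pi(\vv))\ge F(\vv)$ by \eqref{H1}, and $|D\vv|^2=|D\Pi(\vv)|^2+|D(\vv-\Pi(\vv))|^2$ by (A). Hence
\begin{equation}\label{trunc}
\FF_{\eps,\beta}(\Pi(\vv))+\eps\int_Q|\de(\vv-\Pi(\vv))|^2\,d\mu_\eps\le\FF_{\eps,\beta}(\vv).
\end{equation}
The infimum is finite by \eqref{C0}, and by \eqref{trunc} there is a minimizing sequence with values in $[0,1]^k$. This sequence is bounded in $\UU$, because the weight has a positive lower bound on each $\Omega_T$, so (B) gives a minimizer. If $\vv$ is any minimizer, \eqref{trunc} shows that $\vv-\Pi(\vv)$ is independent of time. As it vanishes at $t=0$, it is zero.
\end{proof}

\section{Uniform estimates}\label{estimates}

We now make the first comparison.

\begin{proof}[Proof of Theorem \ref{thmest}]
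We view $\vv$ as a continuous curve in $L^2(\Omega)^k$ and define the nonnegative functions
\begin{gather*}
I(t):=\int_\Omega|\de\vv|^2\,dx,\qquad R(t):=\int_\Omega\big\{|\nabla\vv|^2-2F(\vv)+\beta P(\vv)\big\}\,dx,\\
E(t):=\int_t^\infty\frac{e^{(t-s)/\eps}}{\eps}\big\{\eps I(s)+R(s)\big\}\,ds .
\end{gather*}
Then $E(0)=\FF_{\eps,\beta}(\vv)\le C_0$, and $E$ is locally absolutely continuous with
\begin{equation}\label{Eprime}
\eps E'=E-R-\eps I\quad\text{a.e.}
\end{equation}

For a.e.\ $t>0$ the function $\vv(\cdot,t)$ lies in $H^1(\Omega)^k$ and satisfies the boundary condition, if one is prescribed. For such $t$ the stopped function
\[
(x,s)\mapsto\vv(x,\min\{s,t\})
\]
belongs to $\UU_0$. It agrees with $\vv$ up to time $t$. The later times contribute $e^{-t/\eps}R(t)$ to its energy, and $e^{-t/\eps}E(t)$ to the energy of $\vv$. Minimality gives $E(t)\le R(t)$, so by \eqref{Eprime}
\[
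E'\le-I\quad\text{a.e.}
\]
Thus $E(t)+\int_0^tI\,ds\le C_0$ for all $t$. This proves the first estimate in \eqref{est}, and shows that $0\le E\le C_0$. By \eqref{Eprime} again, $R\le E-\eps E'$, whence
\[
\int_\tau^{\tau+T}R\,dt\le C_0T+\eps E(\tau)\le C_0(T+\eps).
\]
Since $F\le0$, the second estimate follows.
\end{proof}

\section{The double limit}\label{double}

We need two lemmas. The first is the usual convergence of a penalization method.

\begin{lemma}\label{limbeta}
Fix $\eps$ and let $\beta_n\to+\infty$. A subsequence of $\vv_n:=\vv_{\eps,\beta_n}$ converges, strongly in $\UU$ and a.e., to a minimizer of $\FF_\eps$ on $\UUseg$.
\end{lemma}

\begin{proof}
By Theorems \ref{thmex} and \ref{thmest} and by (B), a subsequence converges weakly and a.e.\ to some $\vv\in\UU_0$. Minimality gives
\begin{equation}\label{pen}
\FF_\eps(\vv_n)+\beta_n\int_QP(\vv_n)\,d\mu_\eps\le\FF_\eps(\uu)\qquad\text{for all }\uu\in\UUseg .
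\end{equation}
Taking $\uu=\vv_0$ and using Fatou's lemma, we find $P(\vv)=0$ a.e., that is, $\vv\in\UUseg$. By (B) and \eqref{pen},
\[
\FF_\eps(\vv)\le\liminf_n\FF_\eps(\vv_n)\le\limsup_n\FF_\eps(\vv_n)\le\FF_\eps(\uu)\qquad\text{for all }\uu\in\UUseg .
\]
So $\vv$ is a minimizer, and the choice $\uu=\vv$ gives $\FF_\eps(\vv_n)\to\FF_\eps(\vv)$. Since $0\le\vv_n\le1$, the integrals of $F(\vv_n)$ converge by dominated convergence. Therefore $(\sqrt\eps\,\de\vv_n,\nabla\vv_n)$ converges weakly in $L^2(\mu_\eps)$ and its norm converges to that of the limit, so it converges strongly. As also $\vv_n\to\vv$ in $L^2(\mu_\eps)$, the convergence is strong in $\UU$.
\end{proof}

The second lemma describes the competitors of \cite{CTV}. We write $\widehat\vv$ for the vector with components $\widehat v_i:=v_i-\sum_{j\ne i}v_j$. If $\vv$ is segregated and $0\le\vv\le1$, then
\begin{equation}\label{hat}
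\vv=\widehat\vv^{\,+}=\Pi(\widehat\vv).
\end{equation}

\begin{lemma}\label{comp}
Let $\vv\in\UUseg$ with $0\le\vv\le1$, let $\sigma\in\Lambda$, and let $\psi\in C_c^\infty(Q)$ be nonnegative. Then $\uu:=\Pi(\widehat\vv+\psi\sigma)$ belongs to $\UUseg$, and
\begin{equation}\label{grad}
|D\uu|^2\le|D\vv|^2+2D(\sigma\cdot\vv)\,D\psi+|D\psi|^2\quad\text{a.e. in }Q.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{hat}, $\uu=\vv$ outside the support of $\psi$, so $\uu\in\UU_0$. Truncation at height $1$ preserves segregation and does not increase $|D\uu|$. It therefore suffices to prove segregation and \eqref{grad} for $\uu=(\widehat\vv+\psi\sigma)^+$. For this function, $u_j=v_j$ if $\sigma_j=0$, and $u_j=(v_j-\psi)^+$ if $\sigma_j=-1$.

If $\sigma=-\ee_i$, only the $i$-th component changes. Both claims follow from $0\le u_i\le v_i$ and $|Du_i|\le|Dv_i-D\psi|$.

Let $\sigma=\ee_i-\sum_{j\ne i}\ee_j$, so that $\sigma\cdot\vv=\widehat v_i$. At a point where $v_j>\psi$ for some $j\ne i$, we have $\widehat v_i=-v_j$ and $\uu=(v_j-\psi)\ee_j$. At the other points, $\widehat v_i+\psi\ge0$ and $\uu=(\widehat v_i+\psi)\ee_i$. Hence $\uu$ is segregated and
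\[
\sigma\cdot\uu=\sigma\cdot\vv+\psi .
\]
By (A), at a.e.\ point the derivative of a segregated function has at most one nonzero component. Thus $|D\uu|=|D(\sigma\cdot\uu)|$ and $|D\vv|=|D(\sigma\cdot\vv)|$, and \eqref{grad} holds with equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) is Lemma \ref{limbeta}, together with Theorems \ref{thmex} and \ref{thmest}, whose bounds pass to the limit. By \eqref{esteps} the family $\{\vv_\eps\}$ is bounded in $\UU$. Part (ii) then follows from (B), since a.e.\ convergence preserves segregation and the bounds $0\le\vv_\eps\le1$.

We prove (iii) by the second comparison, with $\eps\to0$ along the subsequence in (ii). Fix $\sigma\in\Lambda$ and a nonnegative $\eta\in C_c^\infty(Q)$, and choose $T$ so that $\eta$ is supported in $\Omega_{T-1}$. Set
\[
h_\eps(t):=e^{(t-T)/\eps},\qquad\psi_\eps:=h_\eps\eta,\qquad
\uu_\eps:=\Pi(\widehat\vv_\eps+\psi_\eps\sigma),\qquad z_\eps:=\sigma\cdot\vv_\eps ,
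\]
and note that $h_\eps\le e^{-1/\eps}$ on the support of $\eta$.

We first estimate the potential. For $a\le1$ and $b\in\R$,
\begin{equation}\label{ftc}
F_i(\Pi(b))-F_i(\Pi(a))\ge\int_a^bf_i(\Pi(s))\,ds .
\end{equation}
Indeed, equality holds for $b\le1$ because $f_i(0)=0$, while for $b>1$ the interval $(1,b)$ contributes $f_i(1)(b-1)\le0$ to the integral. Applying \eqref{ftc} to each component and recalling \eqref{hat}, we get
\begin{equation}\label{pot}
F(\uu_\eps)-F(\vv_\eps)\ge g_\eps\psi_\eps,\qquad
g_\eps:=\int_0^1\sigma\cdot\ff\big(\Pi(\widehat\vv_\eps+s\psi_\eps\sigma)\big)\,ds .
\end{equation}
The functions $g_\eps$ are uniformly bounded. Since $\psi_\eps\to0$ and $\Pi(\widehat\ww)=\ww$, they converge a.e.\ to $\sigma\cdot\ff(\ww)$.

The minimality of $\vv_\eps$, Lemma \ref{comp} and \eqref{pot} give
\begin{align*}
0&\le\FF_\eps(\uu_\eps)-\FF_\eps(\vv_\eps)\\
&\le\int_Q\Big\{2\eps\,\de z_\eps\,\de\psi_\eps+2\nabla z_\eps\cdot\nabla\psi_\eps-2g_\eps\psi_\eps
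+\eps|\de\psi_\eps|^2+|\nabla\psi_\eps|^2\Big\}\,d\mu_\eps .
\end{align*}
Now $\eps\,\de\psi_\eps=h_\eps(\eta+\eps\de\eta)$ and $\nabla\psi_\eps=h_\eps\nabla\eta$, while $d\mu_\eps$ is a positive constant times $h_\eps^{-1}dxdt$. Hence
\begin{equation}\label{final}
\begin{split}
0\le{}&\int_Q\big\{(\eta+\eps\de\eta)\,\de z_\eps+\nabla z_\eps\cdot\nabla\eta-g_\eps\eta\big\}\,dxdt\\
&+\int_Q\frac{h_\eps}{2\eps}\big\{(\eta+\eps\de\eta)^2+\eps|\nabla\eta|^2\big\}\,dxdt .
\end{split}
\end{equation}
The second integral is $O(\eps^{-1}e^{-1/\eps})$. The first converges to the left-hand side of \eqref{weak}, because $z_\eps\rightharpoonup\sigma\cdot\ww$ in $H^1(\Omega_T)$ and $g_\eps\to\sigma\cdot\ff(\ww)$ boundedly a.e. This proves \eqref{weak}, so $\ww\in\mathcal S$.
\end{proof}

\begin{remark}
The elliptic inequalities for $\vv_\eps$ obtained in \cite[Lemma 5.3]{AST} were not needed. They follow from \eqref{final} by keeping $\eps$ fixed and letting $T\to\infty$.
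\end{remark}

\section{Comments}\label{comments}

We close by examining the gap between \eqref{H2} and the printed hypotheses recalled in Remark \ref{tacit}. In the two examples, $k=2$, $F_2=0$ and $\UU_0=\UU_{\vv_0}$, and we ignore the normalization $F_1\le0$.

\paragraph{Continuity of the reaction terms.}
Let $\vv_0\equiv(\frac12,0)$. Let $F_1$ be supported in $[\frac14,\frac34]$ and smooth away from $\frac12$, with $F_1(\frac12)=0$ and
\[
F_1(\tfrac12+r)=r+2r^2\sin(1/r)\qquad\text{for small }r\ne0 .
\]
Then $F_1$ is differentiable everywhere, has bounded derivative, and satisfies the printed hypotheses. Moreover
\[
f_1(\tfrac12)=1,\qquad f_1(\tfrac12+r)=1+4r\sin(1/r)-2\cos(1/r)\quad\text{for small }r\neq0 .
\]
We claim that no limit $\ww$ belongs to $\mathcal S$.

Let $\vv$ minimize $\FF_{\eps,\beta}$. For a.e.\ $y\in\Omega$ the function $(x,t)\mapsto\vv(y,t)$ is admissible, and the average of its energy over $y$ equals $\FF_{\eps,\beta}(\vv)-\int_Q|\nabla\vv|^2d\mu_\eps$. So $\nabla\vv=0$, and consequently $\ww$ depends only on $t$.

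If $\ww\in\mathcal S$, the second line of \eqref{ineq} for $i=1,2$ shows that the locally absolutely continuous function $z=w_1-w_2$ solves $z'=f_1(z)$ a.e., with $z(0)=\frac12$. Such a function cannot cross upwards an interval on which $f_1<0$, nor downwards an interval on which $f_1>0$. Intervals of both kinds accumulate at $\frac12$ from both sides. Hence $z\equiv\frac12$, which contradicts $f_1(\frac12)=1$.

\paragraph{The endpoint $1$.}
Let $\vv_0\equiv(1,0)$ and $F_1(s)=\Pi(s)^2$, which again satisfies the printed hypotheses. The constant $\vv_0$ minimizes each term of the integrand and is the only minimizer, so $\ww\equiv(1,0)$. Then \eqref{ineq} requires $f_1(1)\le0$. The printed hypotheses leave $f_1(1)$ undefined, and the left derivative of $F_1$ at $1$ equals $2$. Thus the last condition in \eqref{H2} cannot be dropped either.

\paragraph{What remains true without \eqref{H2}.}
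Assume the printed hypotheses, suppose that each $f_i$ is bounded on $[0,1)$, and set $f_i(1):=0$. Then \eqref{ftc} holds with equality. The proof of Theorem \ref{main}(iii) therefore applies unchanged, provided each $f_i$ is continuous at $w_i(x,t)$ for a.e.\ $(x,t)$. In particular, if the $f_i$ are bounded and continuous on $[0,1)$ only, then $\ww\in\mathcal S$ whenever $w_i<1$ a.e.\ for all $i$, that is, whenever \eqref{ineq} does not involve the values $f_i(1)$.

\end{document}
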